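\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cau}{{\mathfrak C}}
\newcommand{\tract}{{\mathfrak E}}
\newcommand{\jones}{{\mathfrak J}}
\newcommand{\glue}{{\mathfrak T}}
\newcommand{\rest}{{\mathfrak R}}
\newcommand{\EL}{{\mathcal B}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\e}{\mathrm e}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Hp}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Si}{\operatorname{Si}}
\newcommand{\diff}{{\mathrm d}}
\newcommand{\imag}{{\mathrm i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Entire functions with prescribed tracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

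\begin{abstract}
Let $\tau$ map each component of an open set $\Omega\subset\C$ conformally
onto the right half-plane, with $\re\tau$ tending to $0$ at finite boundary
points. We show that for every $\eps>0$ there is an entire function which is
bounded outside $\Omega$ and equals $\e^\tau+O(\e^{\eps\re\tau})$ in $\Omega$,
with constants that depend only on $\eps$. For $\eps=0$ this is false. This
settles the problem of approximating arbitrary models by Eremenko--Lyubich
functions without a quasiconformal change of variable. It also gives the sharp
rate $1/n$ in Hilbert's lemniscate theorem for arbitrary continua. The proof
uses Cauchy transforms transferred by conformal maps and dominated by
Marcinkiewicz--Zygmund integrals, resembling those of Baranov and Hedenmalm,
together with a damping factor due to Jones.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Models and the Eremenko--Lyubich class.}
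Write $\D$ for the unit disk and $\Hp$ for the half-plane $\re w>0$. The class
$\EL$ of Eremenko and Lyubich \cite{EL} consists of the transcendental entire
functions whose critical and finite asymptotic values form a bounded set. If
$f\in\EL$ and $R$ is large, a branch of $\log(f/R)$ maps each component of
$\{|f|>R\}$ conformally onto $\Hp$.

We call $(\Omega,\tau)$ a {\em model} if $\Omega\subset\C$ is open and
nonempty, $\tau$ maps each component of $\Omega$ conformally onto $\Hp$, and
the function
$$u=\re\tau\quad\text{on }\Omega,\qquad u=0\quad\text{on }\C\setminus\Omega,$$
is continuous on $\C$. The components of $\Omega$ are the {\em tracts}. There
may be infinitely many, and nothing is assumed about the smoothness of their
boundaries. The continuity of $u$ is automatic if the tracts accumulate only
at infinity and $\tau(z)\to\infty$ forces $z\to\infty$. Hence the models of
\cite{Rem} and \cite{Bis} are included. If $(\Omega,\tau)$ is a model, so is
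$(\Omega,\lambda\tau)$ for each $\lambda>0$.
\medskip

\noindent{\bf The approximation problem.}
Many examples in the theory of entire functions are built by first designing a
model, and then finding an entire function which is close to $\e^\tau$ in the
tracts and bounded elsewhere. The traditional tool for the second step is the
Cauchy integral of $\e^\tau$ over a curve in the tract, estimated by means of
the geometry of the example at hand; see \cite{PS}, \cite{RRRS}. Rempe-Gillen
\cite{Rem} raised the general problem of which models can be approximated by
functions in $\EL$, and in what sense.

Two general answers are known. Rempe-Gillen \cite{Rem} obtained a bounded, and
even decaying, error for a single tract, provided that $\tau$ extends to a
conformal map onto the larger region $\re w>-14\log^+|\im w|$. Bishop
\cite{Bis} removed all such hypotheses, at the cost of a change of variable:
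for every $\rho>0$ there are $f\in\EL$ and a quasiconformal homeomorphism
$\Theta$ of the plane with $f\circ\Theta=\e^\tau$ on $\{u>\rho\}$. A bound on
the dilatation controls $\Theta$ near infinity only up to powers of $|z|$. So
this theorem does not in general prescribe the position of the tracts of $f$,
nor its order of growth. As far as we know, it has remained open whether every
model can be approximated with no change of variable.
\medskip

\noindent{\bf The approximation theorem.}
We prove that it can, and we determine which powers of $|\e^\tau|$ are
admissible in the error.

\begin{thm}
\label{thm-main}
{\rm(a)} For each $\eps$, $0<\eps<1$, there is a constant $M=M(\eps)\ge1$ such
that for every model $(\Omega,\tau)$ there is an entire function $f$ with
\begin{equation}
|f-\e^\tau|\le M\e^{\eps u}\quad\text{on }\Omega,\qquad
|f|\le M\quad\text{on }\C\setminus\Omega.
\label{eq-main}
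\end{equation}

{\rm(b)} There is a model, with a single tract bounded by a Lipschitz graph,
such that no entire function satisfies \eqref{eq-main} with $\eps=0$ and a
finite $M$.
\end{thm}

In particular, $\log\max_{|z|=r}|f|=\max_{|z|=r}u+o(1)$ as $r\to+\infty$. If
one does want a quasiconformal equivalence near infinity, it may be taken
nearly conformal and equal to the identity off the tracts.

\begin{cor}
\label{cor-B}
Let $f$ be entire and satisfy \eqref{eq-main} for some $M\ge1$ and $0<\eps<1$.
Then $f\in\EL$, and its critical and finite asymptotic values have modulus at
most $R=R(M,\eps)$. For each $K>1$ there are $T=T(M,\eps,K)$ and a
$K$-quasiconformal homeomorphism $\Theta$ of $\C$, equal to the identity on
$\C\setminus\Omega$, such that $f=\e^\tau\circ\Theta$ on $\{u>T\}$.
\end{cor}

The values of the function outside the tracts can be prescribed as well. Here
and below, $C$, $C_0$, $C_1$, \dots\ are positive absolute constants, and $C$
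may change from one occurrence to the next.

\begin{cor}
\label{cor-values}
Let $(\Omega,\tau)$ be a model, and let $F$ be holomorphic on $\{u<1\}$ with
$|F|\le1$. For each $N\ge C$ there is $f\in\EL$ with
$$|f-F|\le C\e^{-N/3}\quad\text{on }\C\setminus\Omega,\qquad
|f|\le C\e^{2Nu}\quad\text{on }\C.$$
\end{cor}

\noindent{\bf Lemniscates and the Green function.}
Let $E\subset\C$ be a continuum with connected complement and more than one
point. Let $\Phi$ map $\C\setminus E$ conformally onto $\{|w|>1\}$, fixing
infinity, and let $G=\log|\Phi|$ be the Green function, extended by $0$ on
$E$. Denote by $s_n(E)$ the infimum of those $s>0$ for which some polynomial
$Q$ of degree at most $n$ satisfies
$$E\subset\{|Q|\le1\}\subset\{G\le s\}.$$
Hilbert's lemniscate theorem says that $s_n(E)\to0$. The problem of the rate
of approximation by lemniscates goes back to Dolzhenko; see \cite{And1},
\cite{Kos}. Andrievskii proved that $s_n(E)=O(n^{-1}\log n)$ for every
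continuum \cite{And1}. He removed the logarithm under regularity assumptions,
in particular for quasidisks \cite{And2}. Applied to a periodic model, Theorem
\ref{thm-main} removes it for all continua, with an absolute constant.

\begin{thm}
\label{thm-lemn}
For every such $E$ and every $n\ge1$, there is a polynomial $Q$ of degree $n$
such that $\{|Q|=1\}$ is an analytic Jordan curve and
$$E\subset\{|Q|<1\},\qquad\{|Q|\le1\}\subset\{G\le C/n\}.$$
Thus $s_n(E)\le C/n$. On the other hand, $s_n([-2,2])\ge(\log2)/n$.
\end{thm}

Lindsey and Younsi \cite{LY} used Fekete polynomials to approximate sets by
filled Julia sets, at the rate $n^{-1}\log n$ in the same scale; see also
\cite{BKS}. This logarithm can be removed too.

\begin{cor}
\label{cor-julia}
If $E$ has nonempty interior, then for each $n\ge2$ there is a polynomial of
degree $n$ whose Julia set is a quasicircle, and whose filled Julia set
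contains $E$ and lies in $\{G\le C_E/n\}$. Here $C_E$ depends only on $E$.
\end{cor}

\noindent{\bf The method.}
Part of our method resembles an idea of Baranov and Hedenmalm \cite{BH}, developed there for
the integral means spectrum. They write the Cauchy transform of a simply
connected domain in the coordinate of the Riemann map, where its kernel is the
flat Cauchy kernel plus a holomorphic Grunsky kernel. They then multiply the
kernel by a suitable factor and dominate the result by a
Marcinkiewicz--Zygmund integral, which gives bounds that require no regularity
of the domain.

We carry out similar steps twice: in the tracts, and in a neighborhood of their
complement. Each time we discard the Grunsky kernel, and so obtain a solution
of the $\dbar$-equation on part of the plane. In the tracts, the dominating
integral is that of a straight strip, and it is bounded. In the complement, we
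have no bound for it. Exponential integrability, which suffices in \cite{BH},
does not yield a uniform estimate, so we put the exponential of the integral
into the kernel. This device is Jones's \cite{Jon}, from his constructive
version of Carleson's $\dbar$-theorem.

The Carleson condition that the device requires is close to a step in
\cite{Bis}, where an interpolating Blaschke product is built on the complement
of the tracts. We derive the condition from a bounded subharmonic function, as
in Wolff's proof of the corona theorem \cite{Gar}. Finally, the two partial
solutions are glued by a form of Schwarz's alternating method.

\section{Cauchy transforms in conformal coordinates}

\noindent{\bf The transferred kernel.}
Let $\diff A=\pi^{-1}\diff x\,\diff y$. For a bounded function $g$ with
compact support, the Cauchy transform
$$\cau[g](z)=\int_\C\frac{g(\zeta)}{z-\zeta}\,\diff A(\zeta)$$
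is continuous, and $\dbar\,\cau[g]=g$ as distributions. (The sign is opposite
to that in \cite{BH}.) Let $D$ be $\D$ or $\Hp$, and let $\psi$ map $D$
conformally onto a plane domain $V$. To a function $g$ on $V$ we associate
$$g_\psi=(g\circ\psi)\,\overline{\psi'}.$$
If $g$ is bounded with compact support in $V$, a change of variables gives
\begin{equation}
\cau[g](\psi(w))
=\int_D\frac{\psi'(\xi)\,g_\psi(\xi)}{\psi(w)-\psi(\xi)}\,\diff A(\xi)
=\int_D\bigg\{\frac1{w-\xi}+\Gamma_\psi(w,\xi)\bigg\}g_\psi(\xi)\,
\diff A(\xi),
\label{eq-grunsky}
\end{equation}
where the Grunsky kernel
$$\Gamma_\psi(w,\xi)=-\partial_\xi\log\frac{\psi(w)-\psi(\xi)}{w-\xi}$$
is holomorphic on $D\times D$. This decomposition underlies the Grunsky
identity of \cite[Section 3]{BH}. It shows that $\Gamma_\psi$ may be exchanged
for other kernels that are holomorphic in $w$, as long as we need a solution
of the $\dbar$-equation only in $V$.

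\begin{prop}
\label{prop-kernel}
Let $g$ be measurable and locally bounded on $V$. Let $k(w,\xi)$ be continuous
on $D\times D$ and holomorphic in $w$, with $k(\xi,\xi)=1$. Suppose that each
compact set $L\subset D$ has a compact neighborhood $L'\subset D$ with
\begin{equation}
\int_{D\setminus L'}\sup_{w\in L}\bigg|\frac{k(w,\xi)}{w-\xi}\bigg|\,
|g_\psi(\xi)|\,\diff A(\xi)<+\infty.
\label{eq-tail}
\end{equation}
Then the formula
\begin{equation}
v(\psi(w))=\int_D\frac{k(w,\xi)}{w-\xi}\,g_\psi(\xi)\,\diff A(\xi)
\label{eq-modified}
\end{equation}
defines a continuous function $v$ on $V$ with $\dbar v=g$.
\end{prop}

\begin{proof}
By \eqref{eq-tail}, the integral over $D\setminus L'$ is holomorphic in the
interior of $L$. By \eqref{eq-grunsky}, the integral over $L'$ equals
$$\cau[g1_{\psi(L')}](\psi(w))+\int_{L'}\bigg\{\frac{k(w,\xi)-1}{w-\xi}
-\Gamma_\psi(w,\xi)\bigg\}g_\psi(\xi)\,\diff A(\xi).$$
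The expression in braces is holomorphic in $w$ and locally bounded on
$D\times D$, so the last term is holomorphic. This proves the assertion in the
interior of $\psi(L)$, and $L$ is arbitrary.
\end{proof}

\noindent{\bf Bands and cut-off functions.}
Fix a model $(\Omega,\tau)$. The function $u$ is continuous, nonnegative, and
harmonic where it is positive, so it is subharmonic on $\C$. For $a>0$, put
$$W_a=\{u<a\},\qquad B_a=\{a\le u\le2a\}.$$
The set $W_a$ is an open neighborhood of $\C\setminus\Omega$. The band $B_a$
is closed in $\C$ and contained in $\Omega$. Let $X_a$ be the Banach space of
measurable functions $g$ on $\C$ that vanish off $B_a$ and have
$$\|g\|_a=\operatorname*{ess\,sup}_{B_a}\frac{a\,|g|}{|\tau'|}<+\infty.$$
Such functions are locally bounded on $\C$. The space $X_a$ and its norm are
unchanged if $(\tau,a)$ is replaced by $(\lambda\tau,\lambda a)$.

Let $\chi(t)=\min\{1,(t-1)_+\}$ and $\chi_a=\chi(u/a)$. Then $\chi_a$ is
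locally Lipschitz on $\C$, equal to $0$ where $u\le a$, and equal to $1$ where
$u\ge2a$. Almost everywhere on $B_a$ we have
$\dbar\chi_a=\overline{\tau'}/(2a)$. Hence, for any bounded measurable
function $v$ on $B_a$,
\begin{equation}
\|v\,\dbar\chi_a\|_a\le\tfrac12\sup_{B_a}|v|.
\label{eq-cutoff}
\end{equation}

\noindent{\bf The solution in the tracts.}
In the half-plane we can choose the factor $k$ so that the solution decays
exponentially toward the boundary.

\begin{lem}
\label{lem-tract}
For each $a>0$ there is a linear operator $\tract$ from $X_a$ to the
continuous functions on $\Omega$ such that
$$\dbar\,\tract[g]=g\quad\text{and}\quad
|\tract[g]|\le16\,\|g\|_a\,\e^{u-a}\qquad\text{on }\Omega.$$
\end{lem}

\begin{proof}
In each tract, let $\psi$ be the inverse of $\tau$, and define $\tract[g]$ by
\eqref{eq-modified} with
$$k(w,\xi)=\e^{w-\xi}\,\frac{\xi+\bar\xi}{w+\bar\xi},\qquad w,\xi\in\Hp.$$
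The function $g_\psi$ vanishes off the strip $\Sigma=\{a\le\re\xi\le2a\}$, and
$|g_\psi|\le\|g\|_a/a$. For $w\in\Hp$ and $\xi\in\Sigma$ we have
$|w+\bar\xi|\ge\max\{a,|w-\xi|\}$, and so
$$\bigg|\frac{k(w,\xi)}{w-\xi}\,g_\psi(\xi)\bigg|\le
\frac{4\,\|g\|_a\,\e^{\re w-a}}{|w-\xi|\max\{a,|w-\xi|\}}.$$
This gives \eqref{eq-tail}. It remains to check that
$$\int_\Sigma\frac{\diff A(\xi)}{|w-\xi|\max\{a,|w-\xi|\}}\le4.$$
The disk $|\xi-w|\le a$ contributes at most $2$. Outside this disk the
integrand is at most $\min\{a^{-2},|\im(w-\xi)|^{-2}\}$, whose integral over
$\Sigma$ is $4/\pi$.
\end{proof}

\section{A damped Marcinkiewicz--Zygmund integral}

\noindent{\bf The band as seen from the complement.}
Let $W$ be a component of $W_7$. By the maximum principle, $u<7$ inside every
Jordan curve in $W$, so $W$ is simply connected. Also $W\ne\C$, since $u$ is
unbounded. Choose a conformal map $\varphi$ of $\D$ onto $W$. Put
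$U=u\circ\varphi$, and
$$m(\xi)=|\nabla U(\xi)|=|\tau'(\varphi(\xi))\,\varphi'(\xi)|
\quad\text{if }1\le U(\xi)\le2,\qquad m(\xi)=0\quad\text{otherwise}.$$

\begin{lem}
\label{lem-carleson}
Whenever $1\le U(\xi)\le2$, we have
\begin{equation}
1\le(1-|\xi|^2)\,m(\xi)\le C_0.
\label{eq-size}
\end{equation}
Moreover,
\begin{equation}
\int_\D\frac{1-|z|^2}{|1-\bar\xi z|^2}\,m(\xi)\,\diff A(\xi)\le C_1,
\qquad z\in\D.
\label{eq-carleson}
\end{equation}
In particular, $m$ is integrable on $\D$.
\end{lem}

\begin{proof}
Let $w=\tau(\varphi(\xi))$, so that $1\le\re w\le2$, and let $\psi$ be the
inverse of $\tau$ on the tract containing $\varphi(\xi)$. The open disk of
radius $1$ about $w$ is mapped by $\psi$ into $W_7$, and hence, by
connectedness, into $W$. The Schwarz--Pick lemma for $\varphi^{-1}\circ\psi$
on this disk gives $1/m(\xi)\le1-|\xi|^2$.

On the other hand, $\psi(w+6)\notin W$, and the hyperbolic distance in $\Hp$
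from $w$ to $w+6$ is bounded by an absolute constant. Koebe's one-quarter and
distortion theorems therefore give
$$(1-|\xi|^2)|\varphi'(\xi)|\le4\,|\psi(w+6)-\psi(w)|\le C_0|\psi'(w)|.$$
This proves \eqref{eq-size}.

Next, consider $Y=(U-\frac12)_+^3$. Since $U$ is continuous, and harmonic
where it is positive, $Y$ is of class $C^2$ on $\D$. We have $0\le Y\le7^3$
and $\Delta Y=6(U-\frac12)_+|\nabla U|^2\ge m^2$. Green's formula on disks
increasing to $\D$ gives
$$\int_\D\log\bigg|\frac{1-\bar\xi z}{z-\xi}\bigg|^2\,\Delta Y(\xi)\,
\diff A(\xi)\le4\sup_\D Y\le4\cdot7^3.$$
By \eqref{eq-size}, $m(\xi)\le(1-|\xi|^2)\,\Delta Y(\xi)$ on $\D$. Since
$$\frac{(1-|z|^2)(1-|\xi|^2)}{|1-\bar\xi z|^2}
=1-\bigg|\frac{z-\xi}{1-\bar\xi z}\bigg|^2
\le\log\bigg|\frac{1-\bar\xi z}{z-\xi}\bigg|^2,$$
we obtain \eqref{eq-carleson}. For the last assertion, take $z=0$.
\end{proof}

\noindent{\bf Damping.}
Suppose we use the factor $(1-|\xi|^2)/(1-\bar\xi z)$ in \eqref{eq-modified}.
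Away from the diagonal, the transform is then dominated by $I(0,z)$, where
$$I(r,z)=\int_{r\le|\xi|<1}\frac{1-|\xi|^2}{|1-\bar\xi z|^2}\,m(\xi)\,
\diff A(\xi),\qquad 0\le r\le1,\quad z\in\D.$$
By \eqref{eq-size}, $I(0,z)$ is comparable to the integral of
$|1-\bar\xi z|^{-2}$ over the transferred band, an integral of
Marcinkiewicz--Zygmund type with the borderline exponent $2$. It is finite for
each $z$, but \eqref{eq-carleson} does not bound it uniformly. However,
$r\mapsto I(r,z)$ is absolutely continuous and vanishes at $r=1$, so
integration in polar coordinates gives
\begin{equation}
\int_\D\e^{-I(|\xi|,z)}\,\frac{1-|\xi|^2}{|1-\bar\xi z|^2}\,m(\xi)\,
\diff A(\xi)=1-\e^{-I(0,z)}\le1.
\label{eq-telescope}
\end{equation}
Following Jones \cite{Jon}, we realize this damping by a holomorphic factor.
Put
$$H(r,z)=\int_{r\le|\eta|<1}\frac{1+\bar\eta z}{1-\bar\eta z}\,m(\eta)\,
\diff A(\eta).$$
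This function is continuous in $(r,z)$ and holomorphic in $z$. The real part
of the fraction is $(1-|\eta z|^2)/|1-\bar\eta z|^2$. We always have
$1-|\eta z|^2\ge1-|\eta|^2$, and for $|\eta|\ge|\xi|$ we have
$1-|\eta\xi|^2\le2(1-|\xi|^2)$. Together with \eqref{eq-carleson}, this gives
\begin{equation}
\re H(r,z)\ge I(r,z)\ge0,\qquad\re H(|\xi|,\xi)\le2C_1.
\label{eq-H}
\end{equation}

\noindent{\bf The solution in the complement.}
We now obtain the counterpart of Lemma \ref{lem-tract}.

\begin{lem}
\label{lem-compl}
For each $a>0$ there is a linear operator $\jones$ from $X_a$ to the
continuous functions on $W_{7a}$ such that
$$\dbar\,\jones[g]=g\quad\text{and}\quad|\jones[g]|\le C_2\|g\|_a
\qquad\text{on }W_{7a}.$$
\end{lem}

\begin{proof}
Replacing $\tau$ by $\tau/a$, we may take $a=1$. On each component
$W=\varphi(\D)$ of $W_7$, define
$$\jones[g](\varphi(z))=\int_\D\frac{k(z,\xi)}{z-\xi}\,g_\varphi(\xi)\,
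\diff A(\xi),\qquad
k(z,\xi)=\frac{1-|\xi|^2}{1-\bar\xi z}\,\e^{H(|\xi|,\xi)-H(|\xi|,z)}.$$
The factor $k$ does not depend on $g$. It equals $1$ on the diagonal, and it
is bounded by \eqref{eq-H}. Since $|g_\varphi|\le\|g\|_1\,m$ and $m$ is
integrable, Proposition \ref{prop-kernel} applies. By \eqref{eq-H},
$$|\jones[g](\varphi(z))|\le\e^{2C_1}\|g\|_1\int_\D
\frac{\e^{-I(|\xi|,z)}\,(1-|\xi|^2)\,m(\xi)}{|z-\xi|\,|1-\bar\xi z|}\,
\diff A(\xi).$$
By \eqref{eq-telescope}, the region where $|z-\xi|\ge\frac12|1-\bar\xi z|$
contributes at most $2$ to this integral. In the remaining region, the
inequality $|1-\bar\xi z|\le1-|z|^2+|z-\xi|$ shows that $|z-\xi|<1-|z|^2$. By
\eqref{eq-size}, that region contributes at most
$$\frac{C_0}{1-|z|}\int_{|\xi-z|<1-|z|^2}\frac{\diff A(\xi)}{|z-\xi|}
\le4C_0.$$
Thus we may take $C_2=(2+4C_0)\e^{2C_1}$.
\end{proof}

\section{A uniform $\dbar$-estimate}

\noindent{\bf Alternating between the two solutions.}
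Cutting off $\jones[g]$ moves the right-hand side from the band $B_a$ to the
band $B_{3a}$, at the cost of an absolute factor. Cutting off the solution
given by $\tract$ moves it back, and gains a factor $\e^{-a}$. For large $a$,
the composition is a contraction.

\begin{thm}
\label{thm-dbar}
There is an absolute constant $b_0>0$ such that for every model, every
$b\ge b_0$, and every $g\in X_b$, there is a continuous function $v$ on $\C$
with
$$\dbar v=g\quad\text{and}\quad|v|\le C_3\|g\|_b\,\e^{u-b}
\qquad\text{on }\C.$$
\end{thm}

\begin{proof}
Fix $a=\log(8C_2)$ and $b_0=2a$. We first solve the equation for a right-hand
side $h\in X_a$. Put
$$v_1=\jones[h],\qquad h_1=v_1\,\dbar\chi_{3a}\in X_{3a},\qquad
v_2=\tract[h_1].$$
This makes sense because $B_{3a}\subset W_{7a}$. By Lemma \ref{lem-compl},
\eqref{eq-cutoff}, and Lemma \ref{lem-tract},
\begin{equation}
|v_1|\le C_2\|h\|_a\quad\text{on }W_{7a},\qquad
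|v_2|\le8C_2\|h\|_a\,\e^{u-3a}\quad\text{on }\Omega.
\label{eq-v12}
\end{equation}
The function $1-\chi_{3a}$ is supported in the closed set
$\{u\le6a\}\subset W_{7a}$, and $\chi_a$ is supported in the closed set
$\{u\ge a\}\subset\Omega$. Hence
$$\glue[h]=(1-\chi_{3a})\,v_1+\chi_a\,v_2,$$
with each term extended by zero, is continuous on $\C$. By \eqref{eq-v12},
$|\glue[h]|\le9C_2\|h\|_a\,\e^u$. Since $\chi_{3a}=0$ on $B_a$ and $\chi_a=1$
on $B_{3a}$, the product rule gives
$$\dbar\,\glue[h]=(h-h_1)+(h_1+v_2\,\dbar\chi_a)=h+\rest[h],\qquad
\rest[h]=v_2\,\dbar\chi_a.$$
On $B_a$ we have $u-3a\le-a$. So by \eqref{eq-cutoff} and \eqref{eq-v12}, the
linear operator $\rest$ on $X_a$ has norm at most $4C_2\e^{-a}=\frac12$.
Consequently, $\glue(\mathrm{Id}+\rest)^{-1}[h]$ is a continuous solution of
the $\dbar$-equation with right-hand side $h$, of modulus at most
$18C_2\|h\|_a\,\e^u$.

Now let $g\in X_b$ with $b\ge2a$. Since $\chi_a=1$ on $B_b$,
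$$\dbar\big(\chi_a\tract[g]\big)=g+h,\qquad h=\tract[g]\,\dbar\chi_a,\qquad
\|h\|_a\le8\,\e^{2a-b}\|g\|_b.$$
The function $v=\chi_a\tract[g]-\glue(\mathrm{Id}+\rest)^{-1}[h]$ has the
required properties, with $C_3=16+144C_2\e^{2a}$.
\end{proof}

\section{Construction of the entire functions}

\noindent{\bf Proof of Theorem \ref{thm-main}(a).}
Let $s=b_0/\eps$ and $g=\e^\tau\,\dbar\chi_s$. By \eqref{eq-cutoff},
$\|g\|_s\le\e^{2s}$. The space $X_s$ is the space $X_{b_0}$ of the model
$(\Omega,\eps\tau)$. Theorem \ref{thm-dbar} for that model gives a continuous
$v$ with $\dbar v=g$ and $|v|\le C_3\e^{2s}\e^{\eps u}$. By Weyl's lemma,
$$f=\chi_s\,\e^\tau-v$$
is entire. Off $\Omega$ we have $f=-v$. On $\Omega$ we have
$|f-\e^\tau|\le(1-\chi_s)\e^u+|v|\le\e^{2s}+|v|$. Thus \eqref{eq-main} holds
with $M=(1+C_3)\e^{2b_0/\eps}$.\qed
\medskip

\noindent{\bf Proof of Corollary \ref{cor-B}.}
Put $\beta=1-\eps$, and define $t_0>1$ by $M\e^{-\beta(t_0-1)}=\frac1{20}$.
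Let $\psi$ be the inverse of $\tau$ on a tract. By \eqref{eq-main}, for
$\re w>t_0-1$ we may write
$$f(\psi(w))=\e^{w+\delta(w)},\qquad
|\delta(w)|\le\tfrac1{10}\,\e^{-\beta(\re w-t_0+1)},$$
with $\delta$ holomorphic. Let $t\ge t_0$ and
$\kappa=\frac15\e^{-\beta(t-t_0)}$. By Cauchy's estimate, both $|\delta|$ and
$|\delta'|$ are at most $\kappa/2$ for $\re w\ge t$. Define
$$\theta(w)=w+\chi(\re w-t+1)\,\delta(w),$$
with $\theta(w)=w$ for $\re w\le t$. Then $\theta(w)-w$ is $\kappa$-Lipschitz
on $\C$, so $\theta$ is a $\frac{1+\kappa}{1-\kappa}$-quasiconformal
homeomorphism of $\C$. It fixes $\C\setminus\Hp$ pointwise, and hence maps
$\Hp$ onto itself.

Put $\Theta=\psi\circ\theta\circ\tau$ in each tract, and $\Theta(z)=z$ off
$\Omega$. Then $\Theta$ is a bijection of $\C$. It is the identity on the open
set $W_t$ and a quasiconformal self-map of each tract, and these open sets
cover $\C$. So $\Theta$ is a $\frac{1+\kappa}{1-\kappa}$-quasiconformal
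homeomorphism of $\C$, and $f=\e^\tau\circ\Theta$ on $\{u>t+1\}$. Taking $t$
large and $T=t+1$ proves the last assertion of the corollary.

Now take $t=t_0$ and $R=2M\e^{t_0+1}$. On $\{u\le t_0+1\}$ we have $|f|\le R$
and $u\circ\Theta\le t_0+\frac{11}{10}<\log R$. Therefore
$$\{|f|>R\}=\Theta^{-1}\big(\{u>\log R\}\big),$$
and $f=\e^\tau\circ\Theta$ is an infinite-sheeted covering map from this set
onto $\{|w|>R\}$. It follows that $f$ is transcendental and has no critical or
finite asymptotic value of modulus greater than $R$.\qed
\medskip

\noindent{\bf Proof of Corollary \ref{cor-values}.}
Let $N\ge3b_0$. Apply Theorem \ref{thm-dbar} to the model $(\Omega,N\tau)$,
with $b=N/3$ and $g=F\,\dbar\chi_{1/3}$. We get a solution $v$ with
$|v|\le C_3\e^{N(u-1/3)}$. The function $f_1=(1-\chi_{1/3})F+v$ is entire,
with $|f_1-F|\le C_3\e^{-N/3}$ off $\Omega$ and $|f_1|\le C\e^{Nu}$
everywhere.

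Let $f_2$ be given by Theorem \ref{thm-main}(a) for the model
$(\Omega,2N\tau)$ and $\eps=\frac12$, and put $f=f_1+\e^{-N/3}f_2$. Both
stated bounds hold for $f$. Moreover, $\e^{N/3}f$ satisfies \eqref{eq-main}
for the model $(\Omega,2N\tau)$, with $\eps=\frac12$ and a larger $M$. By
Corollary \ref{cor-B}, $f\in\EL$.\qed

\section{Periodic models and lemniscates}

\noindent{\bf From a continuum to a model.}
We may assume that $0\in E$. The function $\Phi(z)/z$ is holomorphic and
zero-free on the simply connected domain $(\C\cup\{\infty\})\setminus E$, so
it has a holomorphic logarithm $\Lambda$ there. Put
$$\Omega=\{\zeta:\e^\zeta\notin E\},\qquad
\tau(\zeta)=n\big(\zeta+\Lambda(\e^\zeta)\big).$$
Then $\tau$ maps $\Omega$ conformally onto $\Hp$; its inverse is
$w\mapsto w/n-\Lambda(\Phi^{-1}(\e^{w/n}))$. The function
$u(\zeta)=nG(\e^\zeta)$ is continuous, so $(\Omega,\tau)$ is a model. Both $u$
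and $\e^{\tau(\zeta)}=\Phi(\e^\zeta)^n$ have period $2\pi\imag$.
\medskip

\noindent{\bf Proof of Theorem \ref{thm-lemn}.}
Let $f_0$ be given by Theorem \ref{thm-main}(a) for this model, with
$\eps=\frac12$ and $M=M(\frac12)$. The averages
$$f_N(\zeta)=\frac1N\sum_{j=0}^{N-1}f_0(\zeta+2\pi\imag j),\qquad N\ge1,$$
also satisfy \eqref{eq-main}. In particular $|f_N|\le2M\e^u$, and
$$|f_N(\zeta+2\pi\imag)-f_N(\zeta)|\le\frac{4M}{N}\,\e^{u(\zeta)}.$$
By Montel's theorem, a subsequence converges to an entire function $f$ with
period $2\pi\imag$ which satisfies \eqref{eq-main}. Write
$f(\zeta)=P(\e^\zeta)$. Since $|P|\le2M\e^{nG}$, the singularity of $P$ at the
origin is removable. As $0$ is not an isolated point of $E$, we get
$$|P|\le M\quad\text{on }E,\qquad
|P-\Phi^n|\le M|\Phi|^{n/2}\quad\text{on }\C\setminus E.$$
Thus $P$ is a polynomial of degree exactly $n$.

Let $R=R(M,\frac12)\ge M$ be the constant from Corollary \ref{cor-B}, which is
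absolute, and put $Q=P/(2R)$. Then $|Q|\le\frac12$ on $E$. Every critical
value of $P$ is either $P(0)$ or a critical value of $f$. So all critical
values of $Q$ have modulus at most $\frac12$, and hence $\{|Q|=1\}$ is an
analytic Jordan curve. Finally, with $C_4=\log\max\{4M^2,4R\}$, we have
\begin{equation}
|Q|\ge\frac{\e^{nG}}{4R}>1\qquad\text{whenever }nG>C_4.
\label{eq-lower}
\end{equation}
This proves the first part of the theorem.

For the lower bound, let $E=[-2,2]$, which has capacity $1$. Suppose that $Q$
has degree $d\le n$ and leading coefficient $c$, and that
$E\subset\{|Q|\le1\}\subset\{G\le s\}$. Then $d\ge1$, and Chebyshev's
inequality for an interval gives $2|c|\le1$. The function $\Phi^d/Q$ is
holomorphic on $\{G>s\}\cup\{\infty\}$, and its modulus is at most $\e^{ds}$
on the boundary of this region. Evaluating at infinity, we find
$2\le1/|c|\le\e^{ds}\le\e^{ns}$.\qed
\medskip

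\noindent{\bf Proof of Corollary \ref{cor-julia}.}
After a translation, $\{|z|\le r\}\subset E\subset\{|z|\le\rho\}$ for some
$\rho\ge r>0$. Let $Q$ be the polynomial constructed above, and put $p=rQ/2$.
The Jordan domain $V=\{|Q|<1\}$ contains $E$ and all critical points of $p$,
and $p(V)$ is relatively compact in $V$. So $V$ lies in the immediate basin of
an attracting fixed point. In particular, $E$ lies in the filled Julia set.
Since all finite critical points lie in this immediate basin, the Julia set is
a quasicircle; see \cite[Chapter VI]{CG}.

By the maximum principle, $G(z)\ge\log(|z|/\rho)$ on $\C$. Put
$\ell=\log(8R\rho/r)$ and $C_E=\max\{C_4,2\ell+2\}$. If $nG(z)>C_E$ and
$n\ge2$, then \eqref{eq-lower} gives
$$G(p(z))\ge nG(z)-\ell\ge G(z)+1.$$
By iteration, the orbit of $z$ tends to infinity.\qed

\section{The error cannot be bounded}

\noindent{\bf The tract.}
It remains to prove Theorem \ref{thm-main}(b). Consider
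$$S(w)=\int_0^1\frac{\sinh(tw)}{t}\,\diff t,$$
an entire function of exponential type $1$. We have
$S(\imag y)=\imag\Si(y)$, where the sine integral $\Si$ is odd, satisfies
$0\le\Si(y)\le2$ for $y\ge0$, and tends to $\pi/2$ as $y\to+\infty$. By the
Phragm\'en--Lindel\"of principle, $|S(w)|\le2\e^{\re w}$ for $\re w\ge0$. In
the same region $|S'(w)|\le\e^{\re w}$, since
$S'(w)=\int_0^1\cosh(tw)\,\diff t$. Put
$$q(w)=\tfrac1{12}\,\e^{-w}S(w),\qquad\psi(w)=w+q(w).$$
On the closed half-plane, $|q|\le\frac16$ and $|q'|\le\frac14$, so $\psi$ is
bi-Lipschitz there. The curve $\gamma=\psi(\imag\R)$ is a Lipschitz graph over
the imaginary axis, contained in the strip $|\re z|\le\frac16$. The domain
$\Omega=\psi(\Hp)$ is the region to the right of $\gamma$. With
$\tau=\psi^{-1}$, the pair $(\Omega,\tau)$ is a model.
\medskip

\noindent{\bf Proof of Theorem \ref{thm-main}(b).}
Suppose that $f$ is entire and bounded off $\Omega$, and that $f-\e^\tau$ is
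bounded on $\Omega$. Orient $\gamma$ upward, and for $x>1$ put
$$J(x)=\int_\gamma\e^{\tau(z)}\bigg(\frac1{z+1}-\frac1{z+x}\bigg)\diff z.$$
The expression in parentheses is $O(|z|^{-2})$ at infinity, and its poles lie
to the left of $\gamma$. By Cauchy's theorem in $\Omega$, we may replace
$\e^\tau$ by $f$ in the integral. The residue theorem on the other side then
gives $J(x)=2\pi\imag\,(f(-1)-f(-x))$. So $J(x)$ is bounded.

We now compute $J(x)$ in the conformal coordinate. For $x\ge1$ and
$w\in\imag\R$, the transferred kernel splits as in \eqref{eq-grunsky}:
$$\frac{\psi'(w)}{\psi(w)+x}=\frac1{w+x}+L_x'(w),\qquad
L_x(w)=\log\bigg(1+\frac{q(w)}{w+x}\bigg).$$
The flat kernels contribute $2\pi\imag\,(\e^{-1}-\e^{-x})$ to $J(x)$. In the
remaining term we integrate by parts, using $L_x(\imag y)\to0$ as
$|y|\to\infty$. Since $L_x(w)=q(w)/(w+x)+O(|w+x|^{-2})$ with an absolute
constant, we obtain, uniformly in $x>1$,
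\begin{align*}
J(x)&=-\frac1{12}\int_{\imag\R}S(w)\bigg(\frac1{w+1}-\frac1{w+x}\bigg)\diff w
+O(1)\\
&=-\frac{\imag}{6}\int_0^{+\infty}\Si(y)
\bigg(\frac{y}{1+y^2}-\frac{y}{x^2+y^2}\bigg)\diff y+O(1).
\end{align*}
By monotone convergence, the last integral tends to $+\infty$ as
$x\to+\infty$. This contradicts the boundedness of $J(x)$.\qed

\end{document}
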